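\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hd}{\dot H^1}
\newcommand{\Hm}{\dot H^{-1}}
\newcommand{\K}{\mathcal K}
\DeclareMathOperator{\re}{Re}

\title[A short proof of the Hardy-Sobolev dichotomy]{A short proof of the dichotomy for the critical Hardy-Sobolev parabolic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chikami, Ikeda and Taniguchi showed that, at or below the ground state energy, the sign of the Nehari functional decides whether a solution of the energy-critical Hardy-Sobolev parabolic equation dissipates or blows up in finite or infinite time. We give a short, self-contained proof that needs no profile decomposition, perturbation theory, minimal blow-up solution or spatial cut-off. Global existence, decay and blow-up are all read off from the $L^2$ distance between the solution and a fixed function. The proof also shows that the blow-up always occurs in finite time.
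\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction and setting}
This paper is concerned with the initial value problem
\begin{equation}\label{HS}
\begin{cases}
\partial_t u-\Delta u=F(u):=|x|^{-\gamma}|u|^{p-2}u,&(t,x)\in(0,T)\times\R^d,\\
u(0)=u_0\in\Hd,
\end{cases}
\end{equation}
for a complex-valued function $u$, where
\[
d\ge3,\qquad 0\le\gamma<2,\qquad p=2^*(\gamma):=\frac{2(d-\gamma)}{d-2}>2 .
\]
The energy space $\Hd$ consists of the functions $f\in L^{2d/(d-2)}(\R^d)$ for which $\|f\|_{\Hd}:=\|\nabla f\|_{L^2}$ is finite. We put $d\mu:=|x|^{-\gamma}dx$ and $L^r_\gamma:=L^r(\R^d,d\mu)$. Equation \eqref{HS} is the $L^2$ gradient flow of the energy
\[
E_\gamma(f):=\frac12\|f\|_{\Hd}^2-\frac1p\|f\|_{L^p_\gamma}^p .
\]
The scaling $u\mapsto\lambda^{(d-2)/2}u(\lambda^2t,\lambda x)$ preserves the equation and the $\Hd$ norm. For this reason a bound on that norm does not by itself allow a solution to be continued.

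The classification of low energy solutions into a stable and an unstable set goes back to the potential well method; see Payne and Sattinger \cite{PS}. For the critical exponent and $\gamma=0$, it was studied by Tan \cite{Tan} on bounded domains and by Ishiwata \cite{Ish} for data in $H^1(\R^d)\cap L^\infty(\R^d)$. Gustafson and Roxanas \cite{GR} proved dissipation for data in $\Hd(\R^4)$, using backward uniqueness and the concentration compactness and rigidity scheme of Kenig and Merle \cite{KM}. Ikeda and Taniguchi \cite{IT} replaced $-\Delta$ by more general self-adjoint operators and removed the assumption $u_0\in L^2$ from the blow-up statement.

For $0<\gamma<2$, the dichotomy in $\Hd$ is due to Chikami, Ikeda and Taniguchi \cite{CIT}. They construct a minimal blow-up solution from a linear profile decomposition and a perturbation theorem, with a separate analysis of the profiles that move away from the origin. Ikeda, Niche and Planas \cite{INP} later carried this method over to $\gamma=0$ in all dimensions. More recently, Fang and Tan \cite{FT} applied the potential well method to the Hardy-Sobolev parabolic equation in a weighted space. Our purpose is to derive the theorem of \cite{CIT} from elementary energy estimates.

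\subsection{Statement of the result}
As in \cite{CIT}, a \emph{solution} on $[0,T)$ is a function $u\in C([0,T);\Hd)$ such that
\begin{equation}\label{Duhamel}
u(t)=e^{t\Delta}u_0+\int_0^te^{(t-s)\Delta}F(u(s))\,ds,\qquad 0\le t<T.
\end{equation}
Every $u_0\in\Hd$ generates a unique maximal solution (Proposition \ref{prop:LWP}), whose existence time is denoted by $T_m$. The solution \emph{blows up in finite time} if $T_m<\infty$. It is \emph{dissipative} if $T_m=\infty$ and $\|u(t)\|_{\Hd}\to0$ as $t\to\infty$. The Nehari functional and the mountain pass energy are
\[
J_\gamma(f):=\|f\|_{\Hd}^2-\|f\|_{L^p_\gamma}^p,\qquad
l_{HS}:=\inf_{f\in\Hd\setminus\{0\}}\max_{\lambda\ge0}E_\gamma(\lambda f).
\]
The number $l_{HS}$ is also the energy of the ground state, but we shall not use this fact.

\begin{thm}\label{thm:main}
Let $d\ge3$ and $0\le\gamma<2$. Let $u$ be the maximal solution to \eqref{HS}, where $u_0\in\Hd$ and $E_\gamma(u_0)\le l_{HS}$.
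\begin{itemize}
\item[(i)] If $J_\gamma(u_0)>0$, then $u$ is dissipative.
\item[(ii)] If $J_\gamma(u_0)<0$, then $u$ blows up in finite time.
\end{itemize}
\end{thm}

\begin{rem}
This contains \cite[Theorem 1.1]{CIT}. There $\gamma>0$, and unless $u_0\in L^2$ the conclusion of (ii) leaves open the possibility that $T_m=\infty$ and $\limsup_{t\to\infty}\|u(t)\|_{\Hd}=\infty$.
\end{rem}

\subsection{Outline of the proof and contributions}
Although $u(t)$ need not lie in $L^2$, its increments do. We may therefore work with
\begin{equation}\label{defM}
M_g(t):=\frac12\|u(t)-g\|_{L^2}^2
\end{equation}
for any fixed $g\in\Hd$ such that $u_0-g\in L^2$. The theorem follows by differentiating $M_g$ for two choices of $g$.

\medskip
\noindent{\bf Statement (i)}. Suppose that $T_m<\infty$, and let $g$ be the weak limit of $u(t)$ as $t\to T_m$. The energy identity gives $M_g(t)=o(T_m-t)$. Below the ground state, on the other hand,
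\[
M_g'(t)\le-c\|u(t)-g\|_{\Hd}^2+o(1).
\]
The two facts force strong convergence along a sequence of times, and then $u$ can be continued. This argument is our main contribution, and it replaces the entire Kenig--Merle scheme. Passing to the weak limit at a singular time is familiar from Struwe's work on harmonic maps \cite{Str}, and the sharp constant is used in the spirit of Brezis and Nirenberg \cite{BN}.

For the decay we take $g$ small in $\Hd$. The splitting of the data into an $L^2$ part and a small part comes from \cite{GIP,GR}, where the small part is evolved by the nonlinear flow. Here it stays fixed, so no small data theory is required.

\medskip
\noindent{\bf Statement (ii)}. We again take $g$ small, and apply Levine's concavity argument \cite{Lev} to $M_g$. The error caused by $g$ is a small multiple of $|J_\gamma(u)|$. This replaces the cut-off and the exterior estimates of \cite{CIT}. For $\gamma=0$ the conclusion is stated in \cite{IT}. An early version of that paper uses a cut-off. We have not seen the proof in its later revision, which may overlap with ours.

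\medskip
\noindent{\bf Energy identity}. One estimate for the difference of two solutions gives both uniqueness and the energy identity, for all $d$ and $\gamma$ at once. Local existence is proved in Appendix \ref{app}. Beyond textbook analysis, the only result we quote is the Hardy-Sobolev inequality.

\section{Preliminaries}

\subsection{The Hardy-Sobolev inequality}
We regard all function spaces as real vector spaces. The bracket $\langle f,g\rangle=\re\int f\overline g\,dx$ denotes both the $L^2$ inner product and the pairing between $\Hd$ and its dual $\Hm$. By Plancherel's theorem, $\Hm\cap\Hd\subset L^2$ and
\begin{equation}\label{interp}
\|f\|_{L^2}^2\le\|f\|_{\Hm}\|f\|_{\Hd}.
\end{equation}

\begin{lem}[see {\cite[Theorem 15.1.1]{GM}}]\label{lem:HS}
For $d\ge3$ and $0\le\gamma\le2$ there is a finite constant $C_{HS}$ such that $\|f\|_{L^{2^*(\gamma)}_\gamma}\le C_{HS}\|f\|_{\Hd}$ for all $f\in\Hd$.
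\end{lem}

Let $C_{HS}$ be the smallest such constant, and put $m:=C_{HS}^{-p/(p-2)}$. H\"older's inequality gives
\begin{equation}\label{form}
\int|f|^{p-2}|h|^2\,d\mu\le\Big(\frac{\|f\|_{\Hd}}{m}\Big)^{p-2}\|h\|_{\Hd}^2 .
\end{equation}
Since $\max_{\lambda\ge0}E_\gamma(\lambda f)=(\frac12-\frac1p)(\|f\|_{\Hd}/\|f\|_{L^p_\gamma})^{2p/(p-2)}$, we also have
\begin{equation}\label{lHS}
l_{HS}=\Big(\frac12-\frac1p\Big)m^2 .
\end{equation}
The pointwise bound
\begin{equation}\label{Lip}
|F(f)-F(g)|\le(p-1)|x|^{-\gamma}(|f|+|g|)^{p-2}|f-g|
\end{equation}
and Lemma \ref{lem:HS} show that $F:\Hd\to\Hm$ is continuous. Thus $E_\gamma$ is of class $C^1$ on $\Hd$, with $E_\gamma'(f)=-\Delta f-F(f)$, and
\begin{equation}\label{Eprime}
\langle E_\gamma'(f),f\rangle=J_\gamma(f),\qquad
\|E_\gamma'(f)\|_{\Hm}\le\|f\|_{\Hd}+C_{HS}\|f\|_{L^p_\gamma}^{p-1}.
\end{equation}

\subsection{Local well-posedness}
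By the semigroup property, solutions can be translated in time and concatenated. By \eqref{Duhamel}, a solution satisfies \eqref{HS} in the sense of distributions. Hence
\begin{equation}\label{flow}
\partial_tu=-E_\gamma'(u)\in C([0,T);\Hm),
\end{equation}
which means that $u(t)-u(s)=-\int_s^tE_\gamma'(u(\sigma))\,d\sigma$ in $\Hm$.

We shall repeatedly use the following observation. Suppose that $w$ is continuous with values in $\Hd$ and that $\partial_tw$ is continuous with values in $\Hm$. Then the increments of $w$ lie in $L^2$ by \eqref{interp}. If moreover $w(0)\in L^2$, then
\[
\|w(t)\|_{L^2}^2-\|w(s)\|_{L^2}^2=\langle w(t)-w(s),\,w(t)+w(s)\rangle .
\]
Dividing by $t-s$, we see that $\|w\|_{L^2}^2$ is of class $C^1$ and that
\begin{equation}\label{L2}
\frac12\frac{d}{dt}\|w\|_{L^2}^2=\langle\partial_tw,w\rangle .
\end{equation}

The next lemma rests on a splitting of the potential as in Brezis and Kato \cite{BK}.

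\begin{lem}\label{lem:diff}
Let $K\subset\Hd$ be compact. There is a constant $C_K$ such that, if $u,v$ are solutions with values in $K$ and $u(0)-v(0)\in L^2$, then $w:=u-v$ satisfies
\begin{equation}\label{diff}
\frac{d}{dt}\|w\|_{L^2}^2+\|w\|_{\Hd}^2\le C_K\|w\|_{L^2}^2 .
\end{equation}
\end{lem}

\begin{proof}
Put $z:=|u|+|v|$. By \eqref{L2} and \eqref{Lip},
\[
\frac12\frac{d}{dt}\|w\|_{L^2}^2+\|w\|_{\Hd}^2\le(p-1)\int z^{p-2}|w|^2\,d\mu .
\]
The set $\{|f|+|g|\,;\,f,g\in K\}$ is compact in $L^p_\gamma$. Cover it by finitely many balls of radius $\varepsilon$ with centers $\phi_j\in C_0^\infty(\R^d\setminus\{0\})$. At each time, choose $j$ with $\|z-\phi_j\|_{L^p_\gamma}\le\varepsilon$. Since $z^{p-2}\le2^{p-2}(|z-\phi_j|^{p-2}+|\phi_j|^{p-2})$ and the functions $|x|^{-\gamma}|\phi_j|^{p-2}$ are bounded, H\"older's inequality and Lemma \ref{lem:HS} give
\[
\int z^{p-2}|w|^2\,d\mu\le2^{p-2}C_{HS}^2\,\varepsilon^{p-2}\|w\|_{\Hd}^2+C_{K,\varepsilon}\|w\|_{L^2}^2 .
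\]
It remains to take $\varepsilon$ small.
\end{proof}

\begin{prop}\label{prop:LWP}
The following hold.
\begin{itemize}
\item[(i)] {\rm(Existence)} For each $f\in\Hd$ there are $\tau,\delta>0$ such that \eqref{HS} has a solution on $[0,\tau]$ whenever $\|u_0-f\|_{\Hd}\le\delta$.
\item[(ii)] {\rm(Uniqueness)} Two solutions with the same initial data agree as long as both are defined.
\end{itemize}
\end{prop}

Part (ii) follows from \eqref{diff} and Gronwall's lemma, because a solution maps compact time intervals to compact subsets of $\Hd$. Part (i) is proved in Appendix \ref{app}. For earlier results of this kind, see \cite{BTW,Tay,CIT}.

\subsection{Energy identity}

\begin{prop}\label{prop:energy}
Every solution satisfies
\begin{equation}\label{energy}
E_\gamma(u(t))+\int_0^t\|\partial_tu(s)\|_{L^2}^2\,ds=E_\gamma(u_0),\qquad0\le t<T_m.
\end{equation}
\end{prop}

\begin{proof}
Fix $0<T<T_m$. For small $h>0$ put $w_h(t):=(u(t+h)-u(t))/h$, $0\le t\le T$. The constants below are independent of $h$. By \eqref{flow}, $w_h$ is bounded in $\Hm$, so \eqref{interp} gives $\|w_h\|_{L^2}^2\le C\|w_h\|_{\Hd}$. Lemma \ref{lem:diff}, applied to $u(\cdot+h)$ and $u$, then yields
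\[
\frac{d}{dt}\big(t^2\|w_h\|_{L^2}^2\big)+t^2\|w_h\|_{\Hd}^2
\le Ct\|w_h\|_{L^2}^2\le\frac{t^2}2\|w_h\|_{\Hd}^2+C .
\]
Hence $\int_0^Tt^2\|w_h\|_{\Hd}^2\,dt\le C$. Taking a weak limit as $h\to0$, we obtain $\partial_tu\in L^2_{\rm loc}((0,T_m);\Hd)$. Thus $u$ is locally absolutely continuous on $(0,T_m)$ with values in $\Hd$, and the chain rule gives
\[
\frac{d}{dt}E_\gamma(u)=\langle E_\gamma'(u),\partial_tu\rangle=-\|\partial_tu\|_{L^2}^2\quad\text{a.e.}
\]
Integrate over $(t_0,t)$ and let $t_0\to0$, using the continuity of $E_\gamma(u)$ and monotone convergence.
\end{proof}

\subsection{Variational arguments}\label{sub:var}
If $E_\gamma(u(t_0))=E_\gamma(u_0)$ for some $t_0>0$, then $u$ is constant on $[0,t_0]$ by \eqref{energy}. In that case $E_\gamma'(u_0)=0$, and so $J_\gamma(u_0)=0$. Under the hypotheses of (i) or (ii) in Theorem \ref{thm:main}, we therefore have $E_\gamma(u(t_0))<l_{HS}$ for every $t_0>0$. For small $t_0$, the sign of $J_\gamma(u(t_0))$ is that of $J_\gamma(u_0)$. After a translation in time, we may thus assume that $E_\gamma(u_0)<l_{HS}$.

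The following is the usual trapping argument of the potential well method (cf.\ \cite{PS,KM,CIT}).

\begin{lem}\label{lem:trap}
Let $E_\gamma(u_0)<l_{HS}$.
\begin{itemize}
\item[(i)] If $J_\gamma(u_0)>0$, then there is $\theta<1$ such that, on $[0,T_m)$,
\begin{gather}
\|u\|_{\Hd}<m,\qquad \Big(\frac12-\frac1p\Big)\|u\|_{\Hd}^2\le E_\gamma(u),\label{stable1}\\
\int|u|^{p-2}|h|^2\,d\mu\le\theta\|h\|_{\Hd}^2\quad\text{for all }h\in\Hd.\label{stable2}
\end{gather}
\item[(ii)] If $J_\gamma(u_0)<0$, then there is $A>0$ such that, on $[0,T_m)$,
\begin{equation}\label{unstable}
-J_\gamma(u)\ge p\big(l_{HS}-E_\gamma(u)\big)>0,\qquad\|E_\gamma'(u)\|_{\Hm}\le A|J_\gamma(u)| .
\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{form}, $J_\gamma(f)\ge0$ whenever $\|f\|_{\Hd}\le m$. By \eqref{lHS},
\begin{equation}\label{alg}
-J_\gamma(f)=p\big(l_{HS}-E_\gamma(f)\big)+\frac{p-2}2\big(\|f\|_{\Hd}^2-m^2\big).
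\end{equation}
Together these show that $\|f\|_{\Hd}=m$ implies $E_\gamma(f)\ge l_{HS}$. Since the energy does not increase, the continuous function $\|u(t)\|_{\Hd}$ never takes the value $m$.

(i) Here $\|u_0\|_{\Hd}<m$ by \eqref{alg}. Hence $\|u\|_{\Hd}<m$ and $J_\gamma(u)\ge0$ at all times, and
\[
\Big(\frac12-\frac1p\Big)\|u\|_{\Hd}^2=E_\gamma(u)-\frac1pJ_\gamma(u)\le E_\gamma(u)\le E_\gamma(u_0).
\]
Now \eqref{form} and \eqref{lHS} give \eqref{stable2} with $\theta=(E_\gamma(u_0)/l_{HS})^{(p-2)/2}$.

(ii) Here $\|u_0\|_{\Hd}>m$, and hence $\|u\|_{\Hd}>m$ at all times. Both terms on the right of \eqref{alg} are then positive for $f=u(t)$, and the first is at least $p(l_{HS}-E_\gamma(u_0))$. This proves the first part of \eqref{unstable}, and also that $1+\|u\|_{\Hd}^2\le C|J_\gamma(u)|$. Consequently $\|u\|_{L^p_\gamma}^p=\|u\|_{\Hd}^2+|J_\gamma(u)|\le C|J_\gamma(u)|$, and the second part follows from \eqref{Eprime}.
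\end{proof}

\section{Proof of Theorem \ref{thm:main}}
By Subsection \ref{sub:var} we may assume that $E_\gamma(u_0)<l_{HS}$. Call $g\in\Hd$ \emph{admissible} if $u_0-g\in L^2$. Since $C_0^\infty(\R^d)$ is dense in $\Hd$, there are admissible functions with arbitrarily small $\Hd$ norm. For admissible $g$, \eqref{flow} and \eqref{L2} show that the function \eqref{defM} is of class $C^1$ on $[0,T_m)$ and that
\begin{equation}\label{key}
M_g'=\langle\partial_tu,u-g\rangle=-J_\gamma(u)+\langle E_\gamma'(u),g\rangle .
\end{equation}

\subsection{Proof of the dissipation part (i)}
Let $J_\gamma(u_0)>0$.

\medskip
\noindent{\bf Step 1: Global existence}. Suppose that $T:=T_m<\infty$. The energy is nonnegative by \eqref{stable1}, so \eqref{energy} gives $\partial_tu\in L^2(0,T;L^2)$. Define
\[
g:=u_0+\int_0^T\partial_tu\,dt,\qquad w(t):=u(t)-g .
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{small}
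\|w(t)\|_{L^2}^2\le(T-t)\int_t^T\|\partial_tu\|_{L^2}^2\,ds=o(T-t)\quad\text{as }t\to T.
\end{equation}
Since $u(t)$ is bounded in $\Hd$, it follows that $g\in\Hd$ and that $w(t)\rightharpoonup0$ in $\Hd$. In particular, $g$ is admissible. Inserting $u=w+g$ in $M_g'=\langle\Delta u+F(u),w\rangle$, we get
\begin{equation}\label{expand}
M_g'=-\|w\|_{\Hd}^2+\int|u|^{p-2}|w|^2\,d\mu+\langle\Delta g,w\rangle+\re\int|u|^{p-2}\overline w\,g\,d\mu .
\end{equation}

The last two terms tend to zero as $t\to T$. For $\langle\Delta g,w\rangle$, this is the weak convergence of $w$. For the other term, note that $|u|^{p-2}\overline w$ is bounded in $L^{p/(p-1)}_\gamma$. By \eqref{small}, every sequence of times tending to $T$ has a subsequence along which $w$, and hence $|u|^{p-2}\overline w$, tends to zero almost everywhere. A bounded sequence in $L^q_\gamma$, $1<q<\infty$, that tends to zero almost everywhere does so weakly. As $g\in L^p_\gamma$, the claim follows.

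By \eqref{stable2}, the identity \eqref{expand} now gives
\[
M_g'(t)\le-(1-\theta)\|w(t)\|_{\Hd}^2+o(1)\quad\text{as }t\to T .
\]
If $\liminf_{t\to T}\|w(t)\|_{\Hd}$ were positive, we would have $M_g'\le-c<0$ near $T$. Integration over $(t,T)$ would give $M_g(t)\ge c(T-t)$, contrary to \eqref{small}. Therefore $u(t_n)\to g$ strongly in $\Hd$ for some sequence $t_n\to T$.

Apply Proposition \ref{prop:LWP} with $f=g$. For large $n$, the solution with initial data $u(t_n)$ exists on $[0,\tau]$, and $t_n+\tau>T$. By uniqueness it extends $u$ beyond $T$, which is a contradiction. Hence $T_m=\infty$.

\medskip
\noindent{\bf Step 2: Decay}. Let $E_\infty\ge0$ be the limit of the nonincreasing function $E_\gamma(u(t))$. By \eqref{stable2} with $h=u$,
\[
J_\gamma(u)\ge(1-\theta)\|u\|_{\Hd}^2\ge2(1-\theta)E_\infty .
\]
By \eqref{Eprime} and \eqref{stable1}, $\|E_\gamma'(u)\|_{\Hm}\le2m$. For every admissible $g$, \eqref{key} thus gives
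\[
M_g'(t)\le-2(1-\theta)E_\infty+2m\|g\|_{\Hd},\qquad t\ge0 .
\]
Since $M_g\ge0$ on $[0,\infty)$, the constant on the right cannot be negative. Letting $\|g\|_{\Hd}\to0$, we find that $E_\infty=0$. Then $\|u(t)\|_{\Hd}\to0$ by \eqref{stable1}. \qed

\subsection{Proof of the blow-up part (ii)}
Let $J_\gamma(u_0)<0$, and suppose that $T_m=\infty$. With $A$ as in \eqref{unstable}, choose an admissible $g$ so small that
\[
\kappa:=\frac p2\big(1-A\|g\|_{\Hd}\big)>1 .
\]
Put $M:=M_g$ and $H:=l_{HS}-E_\gamma(u)$. By \eqref{key} and \eqref{unstable},
\begin{equation}\label{growth}
M'\ge\big(1-A\|g\|_{\Hd}\big)|J_\gamma(u)|\ge2\kappa H>0 .
\end{equation}
In particular, $M>0$ on $(0,\infty)$. By \eqref{energy}, $H$ is locally absolutely continuous and $H'=\|\partial_tu\|_{L^2}^2$. Hence, for almost every $t$,
\[
2\kappa HM'\le(M')^2=\langle\partial_tu,u-g\rangle^2\le2MH' .
\]
This says that $HM^{-\kappa}$ is nondecreasing on $(0,\infty)$. By \eqref{growth}, there is then $c>0$ such that $M'\ge cM^\kappa$ for $t\ge1$. The positive function $M^{1-\kappa}$ therefore has derivative at most $-c(\kappa-1)$ on $[1,\infty)$, which is impossible. Hence $T_m<\infty$. \qed

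\appendix
\section{Local theory}\label{app}
We prove Proposition \ref{prop:LWP}\,(i) by the contraction argument of Fujita and Kato \cite{FK} and Weissler \cite{Wei}. Set
\[
r:=2(p-1),\qquad a:=\frac{2-\gamma}4,\qquad\beta:=\frac a{p-1},
\]
so that $r>p$ and $0<\beta<a<1$.

\begin{lem}
For all $t>0$,
\begin{align}
\|e^{t\Delta}f\|_{L^r_\gamma}&\le Ct^{-\beta}\|f\|_{\Hd},\label{lin1}\\
\|e^{t\Delta}(|x|^{-\gamma}h)\|_{\Hd}&\le Ct^{a-1}\|h\|_{L^2_\gamma}.\label{lin2}
\end{align}
\end{lem}

\begin{proof}
Lemma \ref{lem:HS} gives $\|e^{t\Delta}f\|_{L^p_\gamma}\le C\|f\|_{\Hd}$. The Sobolev and H\"older inequalities give $\|e^{t\Delta}f\|_{L^\infty}\le Ct^{-(d-2)/4}\|f\|_{\Hd}$. Since $(1-p/r)(d-2)/4=\beta$, interpolation yields \eqref{lin1}.

Next, H\"older's inequality and Hardy's inequality (Lemma \ref{lem:HS} with $\gamma=2$) give $\|f\|_{L^2_\gamma}\le C\|f\|_{L^2}^{1-\gamma/2}\|f\|_{\Hd}^{\gamma/2}$. Hence $\|e^{t\Delta}f\|_{L^2_\gamma}\le Ct^{-\gamma/4}\|f\|_{L^2}$ and, by duality,
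\[
\|e^{t\Delta}(|x|^{-\gamma}h)\|_{L^2}\le Ct^{-\gamma/4}\|h\|_{L^2_\gamma}.
\]
Write $e^{t\Delta}=e^{t\Delta/2}e^{t\Delta/2}$ and use $\|e^{t\Delta}\|_{L^2\to\Hd}\le Ct^{-1/2}$ to obtain \eqref{lin2}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:LWP}\,{\rm(i)}]
Let $\K(\tau)$ be the Banach space of all $u\in C((0,\tau];L^r_\gamma)$ such that $t^\beta\|u(t)\|_{L^r_\gamma}\to0$ as $t\to0$, with the norm
\[
\|u\|_{\K(\tau)}:=\sup_{0<t\le\tau}t^\beta\|u(t)\|_{L^r_\gamma}.
\]
Denote the integral in \eqref{Duhamel} by $N(u)(t)$. For $u,v\in\K(\tau)$ put
\[
D(t):=\big(\|u\|_{\K(t)}+\|v\|_{\K(t)}\big)^{p-2}\|u-v\|_{\K(t)} .
\]
By \eqref{Lip}, H\"older's inequality and \eqref{lin2},
\[
\big\|e^{(t-s)\Delta}\big(F(u(s))-F(v(s))\big)\big\|_{\Hd}\le C(t-s)^{a-1}s^{-a}D(t),\qquad0<s<t\le\tau .
\]
Splitting the semigroup in two and using \eqref{lin1}, we get the same bound in $L^r_\gamma$ with an additional factor $(t-s)^{-\beta}$. Both bounds are integrable in $s$, and so
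\begin{equation}\label{nonlin}
\|N(u)(t)-N(v)(t)\|_{\Hd}+t^\beta\|N(u)(t)-N(v)(t)\|_{L^r_\gamma}\le C_0D(t),
\end{equation}
with $C_0$ independent of $\tau$. The substitution $s=t\sigma$ and dominated convergence show that $N(u)$ is continuous on $(0,\tau]$ in $\Hd$ and in $L^r_\gamma$. For $v=0$, the right side of \eqref{nonlin} tends to zero as $t\to0$. Thus $N$ maps $\K(\tau)$ into $\K(\tau)\cap C([0,\tau];\Hd)$.

For $f\in C_0^\infty(\R^d)$, the function $e^{t\Delta}f$ is bounded in $L^p_\gamma\cap L^\infty\subset L^r_\gamma$, so $t^\beta\|e^{t\Delta}f\|_{L^r_\gamma}\to0$ as $t\to0$. By \eqref{lin1} and density, this holds for every $f\in\Hd$.

Fix $\rho>0$ with $C_0(4\rho)^{p-2}\le1/2$. Given $f\in\Hd$, choose $\tau$ so that $\|e^{t\Delta}f\|_{\K(\tau)}\le\rho/2$. By \eqref{lin1} there is $\delta>0$ such that $\|e^{t\Delta}u_0\|_{\K(\tau)}\le\rho$ whenever $\|u_0-f\|_{\Hd}\le\delta$. For such $u_0$, \eqref{nonlin} shows that $u\mapsto e^{t\Delta}u_0+N(u)$ is a contraction of the closed ball of radius $2\rho$ in $\K(\tau)$ into itself. Its fixed point lies in $C([0,\tau];\Hd)$ and satisfies \eqref{Duhamel}.
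\end{proof}

\end{document}
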